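\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coroll}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\lmax}{\ell_{\max}}
\newcommand{\leag}{\ell_{\mathrm{eag}}}
\newcommand{\Lt}{\mathsf L}
\newcommand{\Rt}{\mathsf R}

\begin{document}

\title{The cost of normalizing a random lambda-term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many $\beta$-steps are needed to normalize a uniformly random closed lambda-term
of size $n$, and how large the result is. Put $m=n/\log n$. The shortest reduction has about
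$2\EE\sqrt m$ steps and the normal form has size about $4\sqrt{\EE}\,m^{3/4}$, where $\EE$ is one
and the same exponential random variable. With probability tending to $1$, the leftmost strategy
is exactly optimal. The longest reduction, and every reduction that normalizes arguments before
passing them, has $(\gamma+o(1))m$ steps, where
\[
\gamma=\frac12-\frac{\log(1+\sqrt2)}{2\sqrt2}=0.18838\ldots
\]
We prove the corresponding results for $BCK(p)$-terms, for every $p\ge2$. The proof combines a
description of the typical term by a growth process, a bracket matching along its main branch, and
a bound on the duplication caused by substitution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lambda-terms are generated by the grammar $T::=x\mid(T\,T)\mid\lambda x.T$, whose three
constructions are called \emph{variable}, \emph{application} and \emph{abstraction}. Terms are
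taken up to renaming of bound variables, and a term is \emph{closed} if it has no free variable.
Its \emph{size} $|T|$ is the number of nodes of its syntax tree. A term is also a program. It is
run by contracting \emph{redexes}, $(\lambda x.P)\,N\to P[x:=N]$, until none is left; the outcome,
if there is one, is the \emph{normal form} $\nf(T)$. We refer to \cite{Ba84} for the general theory.

Much of the enumerative work on lambda-terms is motivated by the wish to know what a typical large
program looks like and what it does. Closed terms are hard to count, because their generating
function diverges. For this reason Bodini \cite{Bo26a} considers the classes $\mathcal B_p$ of
\emph{$BCK(p)$-terms}, the closed terms whose abstractions bind at most $p$ occurrences each, and
finds their asymptotic number for $p\ge2$. The class of all closed terms is $\mathcal B_\infty$.

This paper is about running a random term of $\mathcal B_p$, including the case $p=\infty$. In the
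worst case nothing can be said: termination is undecidable, and the number of steps of a
terminating term has no computable bound in terms of its size. We show that in the typical case the
shortest reduction, the longest reduction and the size of the output all obey explicit limit laws.

\subsection*{Main results}
Let $\lmin(T)$ be the least number of steps leading from $T$ to a normal form, and $\lmax(T)$ the
supremum of the lengths of all reductions of $T$. A reduction is \emph{eager} if the argument $N$ of
each contracted redex is already normal; innermost reductions are eager. Let $\leag(T)$ be the least
length of an eager reduction to normal form. We write w.h.p.\ for ``with probability tending to
$1$'', and $\EE$ for an exponential random variable of mean $1$.

\begin{theorem}\label{thm:closed}
Let $T_n$ be a uniformly random closed lambda-term of size $n$, and let $m=n/\log n$.
\begin{enumerate}
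\item[(i)] W.h.p.\ the leftmost-outermost reduction of $T_n$ reaches a normal form in exactly
$\lmin(T_n)$ steps. Moreover, in distribution,
\[
\left(\frac{\lmin(T_n)}{2\sqrt m},\ \frac{|\nf(T_n)|}{4m^{3/4}}\right)\longrightarrow
\bigl(\EE,\sqrt{\EE}\bigr).
\]
\item[(ii)] Both $\lmax(T_n)/m$ and $\leag(T_n)/m$ converge in probability to
\[
\gamma=\frac12-\frac{\log(1+\sqrt2)}{2\sqrt2}.
\]
\end{enumerate}
\end{theorem}

Thus a random term discards almost all of itself, and the cost of eager evaluation is of the order
of the square of the cost of leftmost evaluation. A head normal form is reached sooner still, after
a geometric number of steps (Corollary~\ref{cor:head}).

For general $p$ we use the following parameters.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & \mu & \bar q_n & m_n & z_n\\ \hline
2\le p<\infty & p/(2p+1) & p & n/(2p+1) & (p!/2^p)^{1/(2p+1)}\,n^{-\mu}\\
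p=\infty & 1/2 & \frac12\log n & n/\log n & \frac12\sqrt{(\log n)/n}
\end{array}
\]
It will turn out that a typical term has about $m_n$ abstractions, that most of them bind about
$\bar q_n$ occurrences, and that about $nz_n$ of them bind none. We also set
\[
h_n=2\sqrt{\frac n{\bar q_nz_n}},\qquad
\pi(u)=\frac{1-\sqrt{1-2u(1-u)}}{2u},\qquad
\gamma_p=\int_0^1\pi(t^\mu)\,dt .
\]

\begin{theorem}\label{thm:general}
Let $2\le p\le\infty$, and let $T_n$ be uniformly random among the terms of size $n$ in
$\mathcal B_p$.
\begin{enumerate}
\item[(i)] W.h.p.\ the leftmost-outermost reduction of $T_n$ reaches a normal form in exactly
$\lmin(T_n)$ steps, and
$\bigl(z_n\lmin(T_n),\,|\nf(T_n)|/h_n\bigr)\to(\EE,\sqrt{\EE})$ in distribution.
\item[(ii)] Both $\lmax(T_n)/m_n$ and $\leag(T_n)/m_n$ converge in probability to $\gamma_p$.
\end{enumerate}
\end{theorem}

For $p=2$, for instance, the shortest reduction has about $2^{1/5}n^{2/5}\EE$ steps and the normal
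form has size about $2^{3/5}n^{7/10}\sqrt{\EE}$, whereas eager evaluation takes linearly many steps.
Convergence of the means cannot be expected: for $n\ge9$ the class contains terms of size $n$
without a normal form, built from $(\lambda x.xx)(\lambda x.xx)$.

\subsection*{Method}
We remove the root abstraction of $T_n$ together with the occurrences it binds, and repeat. This
only requires the ratio of consecutive terms of the counting sequence. For finite $p$ we take this
ratio from \cite{Bo26a}; for $p=\infty$ we obtain it by double counting. Read backwards, the removal
becomes a growth process. It shows that almost all abstractions lie on one branch, along which
applications and abstractions form a locally independent sequence of brackets.

The constant $\gamma_p$ is the proportion of these abstractions that are matched. To prove that no
reduction is substantially longer than the number of matched brackets, we bound the number of
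copies that substitution can make of each node.

The shortest reduction is governed by a rare event. At depth about $h_n$ the main branch becomes,
for the first time, the argument of a function that ignores its argument. One step then erases
everything below.

\subsection*{Related work}
The closest earlier result is due to David et al.~\cite{DGKRTZ13}. With variables of size $0$, they
prove that almost all closed terms are strongly normalizing, by showing that the binding
abstractions are nearly totally ordered. They do not estimate the length of reductions. Our
Lemma~\ref{lem:tame} is a quantitative relative of their termination criterion. Asada et
al.~\cite{AKST19} show that almost all simply typed terms, under boundedness assumptions on types
and variables, have extremely long reductions. For the de Bruijn notion of size, the number of
redexes and the cost of finding the leftmost one are analyzed in \cite{BBD19}. For linear terms,
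Bodini, Gittenberger, Singh, Wallner and Zeilberger \cite{BGSWZ22} bound the mean reduction length
from below by counting redexes and patterns that create redexes. We know of no earlier estimate of
$\lmin$, $\lmax$ or $|\nf|$ in the classes of Theorem~\ref{thm:general}.

The removal of the root abstraction is the decomposition behind the functional equations of
\cite{BGGJ13}, and its inverse is a variant of R\'emy's algorithm \cite{Re85}. For linear terms it
is used in \cite{Bo26b} to find the depth of leaves. Our proof of Proposition~\ref{prop:ratio}
starts from the elementary bounds of \cite{BGGJ13,DGKRTZ13}. Matched brackets are the generalized
redexes of Regnier \cite{Re94} and of Kamareddine and Nederpelt \cite{KN95}.

\subsection*{Plan of the paper}
Section~\ref{sec:det} gives deterministic bounds on reduction lengths, and Section~\ref{sec:ratio}
treats the counting sequence. Section~\ref{sec:shape} describes the shape of a random term.
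Sections~\ref{sec:long} and~\ref{sec:short} prove parts (ii) and (i) of Theorem~\ref{thm:general},
respectively, and Theorem~\ref{thm:closed} follows at the end of the latter. Open questions are
collected in Section~\ref{sec:concl}.

\section{Pairs and reductions}\label{sec:det}

We regard a closed term as a Motzkin tree, drawn with the root at the top, in which every leaf is
bound by one of the abstractions above it. The children of an application are its \emph{function}
and its \emph{argument}. The \emph{multiplicity} of an abstraction is the number of leaves it binds.
An abstraction of multiplicity $0$ is \emph{vacuous}.

\begin{definition}
A \emph{left branch} is a maximal downward path that never goes from an application to its argument.
The left branches partition the nodes. Read each of them downwards, with applications as opening
brackets and abstractions as closing brackets. An application and an abstraction that match are
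\emph{partners} and form a \emph{pair}. The argument of the pair is the argument of its application.
We write $M(T)$ for the number of pairs of $T$.
\end{definition}

A redex is a pair of adjacent nodes, so $T$ is normal if and only if $M(T)=0$. Contracting
$(\lambda x.P)\,N$ deletes two adjacent brackets from one left branch, removes $N$, and attaches a
copy of $N$ to the end of each left branch that ended in $x$. The partner of an abstraction depends
only on the part of its left branch above it. Hence:
\begin{itemize}
\item[(P)] Every abstraction outside $N$, other than the contracted one, keeps its partner, or
remains unpaired.
\end{itemize}

\begin{lemma}\label{lem:eager}
For every term, $\leag(T)\ge M(T)$.
\end{lemma}

\begin{proof}
In an eager step $N$ contains no pair, so by (P) the step lowers $M$ by at most $1$.
\end{proof}

For an upper bound, colour the vacuous abstractions of a closed term \emph{blue} and the others
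\emph{red}. Colours are inherited under reduction, even if a red abstraction becomes vacuous. A pair
or a step has the colour of its abstraction.

\begin{definition}
A coloured term is \emph{tame} if no argument of a red pair contains a red abstraction. A
\emph{chain} in a tame term is a sequence of leaves $(o_0,\dots,o_r)$, $r\ge0$, such that for each
$i<r$ the binder of $o_i$ belongs to a pair whose argument contains $o_{i+1}$.
\end{definition}

In a tame term the arguments of red pairs are disjoint. If a leaf bound by $b$ lies in the argument
of a red pair, then this pair lies below $b$. We may therefore define weights recursively, starting
from the deepest pairs. A node that lies in no argument of a red pair has weight $w=1$. All nodes in
the argument of a red pair with abstraction $b$ have the weight
\[
W(b)=1+\sum_{o\text{ bound by }b}w(o).
\]
For a leaf $o$, the weight $w(o)$ is the number of chains ending at $o$. Let $\Phi(T)$ be the total
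weight of the blue abstractions.

\begin{lemma}\label{lem:tame}
If $T$ is tame, then all its reducts are tame and $\lmax(T)\le M(T)+\Phi(T)$. The number of leaves
of $\nf(T)$ is at most the number of chains of $T$.
\end{lemma}

\begin{proof}
A blue step erases its argument, and a red step copies an argument without red abstractions. By
(P), no red pair is ever created, and tameness is preserved. In particular a reduction has at most
$M(T)$ red steps.

A blue step only deletes nodes. It increases no weight, and it lowers $\Phi$ by at least $1$.

Consider a red step with abstraction $b$ and argument $N$. We claim that $W(c)$ does not increase
for any remaining red pair with abstraction $c$, and we argue by induction from the deepest pairs
upwards. Let $o'$ be a leaf bound by $c$. If $o'$ is outside $N$, its weight is $1$ or is determined
by a pair below $c$, so it does not increase. If $o'$ is in $N$, then $c$ is above $b$, and $o'$ is
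replaced by one copy for each leaf $o$ bound by $b$. By induction this copy has weight at most
$w(o)$. The copies thus have total weight less than $W(b)=w(o')$, which proves the claim.

The last computation applies to every node of $N$. Hence a red step increases neither $\Phi$ nor the
total weight of the leaves. It follows that there are at most $\Phi(T)$ blue steps. Finally, the
total weight of the leaves is initially the number of chains, and it is always at least the number
of leaves.
\end{proof}

\section{The counting sequence}\label{sec:ratio}

From now on $p\in\{2,3,\dots,\infty\}$ is fixed, $f_n$ is the number of terms of size $n$ in
$\mathcal B_p$, and $T_n$ is uniform among them. Constants may depend on $p$. The symbols $O_P$ and
$o_P$ denote bounds in probability, and $(a)_r=a(a-1)\cdots(a-r+1)$.

The \emph{core} of a closed term is obtained by deleting its vacuous abstractions. A term of size $n$
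with $v$ vacuous abstractions is determined by its core, together with the number of vacuous
abstractions inserted directly above each of the $n-v$ nodes of the core. There are $\binom{n-1}v$
such insertions. Let $V$ be the number of vacuous abstractions of $T_n$. The identity
$\binom{n-1}v\binom vr=\binom{n-1}r\binom{n-1-r}{v-r}$ gives
\begin{equation}\label{eq:Vmom}
\Ex\,(V)_r=(n-1)_r\,\frac{f_{n-r}}{f_n}.
\end{equation}

\begin{prop}\label{prop:ratio}
We have $f_{n-1}/f_n\sim z_n$, and $V/(nz_n)\to1$ in probability. If $p=\infty$ and $\eps>0$, the
number of abstractions of $T_n$ lies between $(1-\eps)m_n$ and $(1+\eps)m_n$ with probability
$1-O(e^{-cn})$, for some $c=c(\eps)>0$.
\end{prop}

\begin{proof}
We first show that $f_{n-2}/f_n\sim z_n^2$.

\emph{Finite $p$.} By \cite[Theorem~2(ii)]{Bo26a}, there are real constants $A>0$, $\sigma$ and
$e_i$ such that, with $\varrho=(2^p/p!)^{1/(2p+1)}$,
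\[
f_n\sim A\,n^{\mu n}(\varrho e^{-\mu})^n\,n^{\sigma}\exp\Bigl(\sum_{i=1}^{2p}e_in^{i/(2p+1)}\Bigr).
\]
Hence $f_n/f_{n-1}\sim\varrho n^\mu=1/z_n$.

\emph{The number of abstractions for $p=\infty$.} Write $m=m_n$. A term with $a$ abstractions has
$l=(n+1-a)/2$ leaves. There are $C_{l-1}\binom{n-1}a$ underlying trees, where $C_{l-1}\le4^l$ is a
Catalan number, and each leaf has at most $a$ possible binders. So there are at most
$u_a=\binom{n-1}a(4a)^l$ such terms. Placing all abstractions at the top shows that
$f_n\ge C_{l-1}a^l$. With $a=m+O(1)$ of the right parity this yields
\[
\log f_n\ge\tfrac n2\bigl(\log(4m)-1+o(1)\bigr).
\]
For $a=tm$ we obtain, uniformly in $a$,
\[
\log\frac{u_a}{f_n}\le\frac n2\bigl(1+\log t-(1-o(1))\,t+o(1)\bigr)+\log\binom{n-1}a .
\]
The last term is $o(n)$ for bounded $t$, and it is always at most $n\log2$. Therefore
$\sum_au_a\le e^{o(n)}f_n$, and the values with $|t-1|>\eps$ contribute $O(e^{-cn}f_n)$.

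\emph{Levels.} The \emph{level} of a node is the number of abstractions strictly above it. Call the
node low if its level is at most $(1-\eps)a$. The number of terms with at least $\eps n$ low leaves
is at most $(1-\eps)^{\eps n}\sum_au_a$, an exponentially small proportion. The low nodes form a
subtree whose end nodes are low leaves or abstractions. So, outside this exceptional set, there are
at most $\eps n+a$ low applications. As $\eps$ is arbitrary, the sum $H(T_n)$ of the levels of all
nodes satisfies $\Ex H(T_n)\sim nm$.

\emph{Double counting.} Take a term of size $n$ with a marked leaf whose parent is an application,
and delete these two nodes. We obtain a term of size $n-2$ together with a node, a side, and an
abstraction above that node. This is a bijection. The number of leaves that can be marked lies
between $l-a$ and $l$, so its mean is asymptotic to $n/2$. Hence $f_n\,n/2\sim2f_{n-2}\,nm$, that is,
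$f_{n-2}/f_n\sim1/(4m)=z_n^2$.

\emph{Conclusion.} For every $p$, \eqref{eq:Vmom} with $r=2$ and $r=4$ now gives
$\Ex V^2\sim(nz_n)^2$ and $\Ex V^4\sim(nz_n)^4$, since $nz_n\to\infty$. Thus $V^2/(nz_n)^2\to1$ in
$L^2$, and $V/(nz_n)\to1$ in $L^1$. The case $r=1$ of \eqref{eq:Vmom} gives $f_{n-1}/f_n\sim z_n$.
\end{proof}

Since $z_j\le z_k\sqrt{k/j}$ for $2\le j\le k$, and $(k)_i\ge(k/e)^i$, there is a constant $C$ with
\begin{equation}\label{eq:dom}
f_{k-i}\le(Cz_k)^if_k\qquad(k\ge2,\ 0\le i\le k).
\end{equation}

\section{The shape of a random term}\label{sec:shape}

\subsection{Removing the root}
A closed term $U$ is \emph{peelable} if $U=\lambda x.P$ and some leaf of $P$ is not bound by the
root. In this case, each maximal subterm of $P$ having only $x$ as leaves is a child of an
application. Delete all these subterms with their parent applications, and delete the root. The
result is a closed term $U'$ of the same class. Let $q(U)$ be the multiplicity of the root if $U$ is
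peelable, and $0$ otherwise.

\begin{lemma}\label{lem:step}
Let $U=T_k$ and $q=q(U)$.
\begin{enumerate}
\item[(i)] The probability that $U$ is not peelable is $O(z_k^3)$.
\item[(ii)] $\Ex|q/\bar q_k-1|\to0$ as $k\to\infty$.
\item[(iii)] There is $K$ such that $\Pb(q>K\bar q_n)\le n^{-3}$ for all large $k$ and all $n\ge k$.
\item[(iv)] Given that $U$ is peelable, and given $q$ and $|U'|$, the term $U'$ is uniform among the
terms of its size in $\mathcal B_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At most $3^k$ terms have all their leaves bound by the root, which is negligible. The number of
applications is $\sum_{i=2}^{k-3}b_i$, where $b_i=f_if_{k-1-i}$. By Proposition~\ref{prop:ratio},
for a small fixed $\eps$ we have $b_{i+1}/b_i\le\frac12$ if $i\le\eps k$, and $b_{i+1}/b_i\le1+o(1)$
if $\eps k\le i\le(k-3)/2$. By symmetry the sum is $O(b_2)=O(z_k^3f_k)$.

(ii) and (iii). Let $p<\infty$, so that (iii) is trivial. A peelable term with $q<p$ can be given one
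more leaf bound by the root, with a new parent application, in $2(k-1)$ ways. Each term of size
$k+2$ arises at most $p$ times. So these terms form a proportion at most
$pf_{k+2}/(2(k-1)f_k)=O(k^{2\mu-1})$, which proves (ii).

Let $p=\infty$. Above a leaf bound by the root of a peelable term we find $d\ge0$ vacuous
abstractions and then an application. Deleting these $d+2$ nodes leaves a peelable term with a
marked node of its body and a side, and this is a bijection. By (i) and \eqref{eq:dom}, the case
$d=0$ dominates, so $\Ex q\sim2kz_k^2=\bar q_k$. Deleting $r$ marked leaves in turn gives
\[
\Ex\,(q)_r\le(2k)^r\sum_{d_1,\dots,d_r\ge0}\frac{f_{k-2r-d_1-\dots-d_r}}{f_k}.
\]
For $r=2$ the right-hand side is asymptotic to $\bar q_k^{\,2}$, which proves (ii). For any $r$ and
large $k$ it is at most $(C'\log k)^r$, by \eqref{eq:dom}. Markov's inequality with
$r=\lceil3\log n\rceil$ proves (iii).

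(iv) We recover $U$ by inserting a sequence of applications above each node of $U'$, each carrying,
on the left or on the right, a Motzkin tree with leaves $x$. The number of ways to do so depends
only on $k$, $q$ and $|U'|$.
\end{proof}

\subsection{The history}
Let $S_0$ be the core of $T_n$, and put $S_j=S_{j-1}'$ and $k_j=|S_j|$. We stop at the first index $J$
such that $k_J\le n^{1/8}$ or $S_J$ is not peelable. Let $q_j=q(S_{j-1})\ge1$ and
$Q_j=q_1+\dots+q_j$; then $k_j=k_0-j-2Q_j$. We call $S_J$ the \emph{seed}, and
$(q_1,\dots,q_J,S_J)$ the \emph{history} of $T_n$. The history determines $V=n-k_0$.

\begin{prop}\label{prop:history}
There are a constant $K$ and, for each $n$, a set of \emph{good} histories, such that the history of
$T_n$ is good w.h.p., and every sequence of good histories satisfies the following as $n\to\infty$.
\begin{enumerate}
\item[(H1)] $V\sim nz_n$, $\ \frac12n^{1/8}\le k_J\le n^{1/8}$, and $q_j\le K\bar q_n$ for all $j$.
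\item[(H2)] $J-j\le Kk_j/\bar q_n$ for all $j\le J$.
\item[(H3)] If $j\sim th_n$ with $t>0$, or $j\sim ym_n$ with $0<y<1$, then $j<J$ and
$Q_j\sim\bar q_nj$.
\end{enumerate}
\end{prop}

\begin{proof}
Peel $T_n$ itself: $U_0=T_n$ and $U_{i+1}=U_i'$, as long as $U_i$ is peelable and $|U_i|>n^{1/8}$. By
Lemma~\ref{lem:step}(iv), each $U_i$ is uniform, given its size and the previous sizes and
multiplicities. A step with $q(U_i)=0$ leaves the core unchanged. Any other step peels the core, with
the same multiplicity.

Each size occurs at most once, and $\sum_kz_k^3<\infty$ because $3\mu>1$. So w.h.p.\ every $U_i$ of
size $k>n^{1/8}$ is peelable and has $q(U_i)\le K\bar q_n$. With Proposition~\ref{prop:ratio} this
gives (H1). Property (H2) is trivial for finite $p$. For $p=\infty$, w.h.p.\ each of these $U_i$ has
at most $2k/\log k$ abstractions. Its core $S_j$ then has $k_j\ge k/2$, and $J-j\le32k_j/\log n$.

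For (H3), let $j_n\to\infty$ with $j_n\le ym_n$, where $y<1$. Consider the first $2j_n$ steps of
$(U_i)$, stopped if the size falls below $(1-y)n/2$. In this range $\bar q_{|U_i|}\sim\bar q_n$, so
Lemma~\ref{lem:step}(ii) gives
\[
\sum_i|q(U_i)-\bar q_n|=o_P(\bar q_nj_n).
\]
Hence only $o_P(j_n)$ of these steps have multiplicity $0$, and $Q_j=\bar q_nj+o_P(\bar q_nj_n)$
uniformly over the indices $j\le j_n$ that are reached. Since $k_0\sim n$ and
$(2\bar q_n+1)m_n\sim n$, these indices satisfy $k_j\ge(1-y-o_P(1))n$. A term is at least as large as
its core, so w.h.p.\ the index $j_n$ is reached before we stop. This proves (H3) in probability for
each $t$ and $y$. A diagonal argument over rational $t$ and $y$, and the monotonicity of $Q_j$,
provide the sets of good histories.
\end{proof}

\emph{In the rest of the paper we condition on an arbitrary sequence of good histories.} We drop the
index $n$ from $z_n$, $\bar q_n$, $m_n$ and $h_n$. By (H3), $k_j\sim(1-y)n$ if $j\sim ym$. Letting
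$y\to1$ in (H2) shows that $J\sim m$.

\subsection{The growth process}
To \emph{graft} $x$ at a node is to replace the subterm $P$ rooted there by $(P\,x)$ or $(x\,P)$.
Start from the seed, and perform the following \emph{step $j$} for $j=J,J-1,\dots,1$:
\begin{quote}
Graft a new variable $q_j$ times, each time at a uniform node and on a uniform side, independently.
Then add a new root $v_j$ that binds the new leaves.
\end{quote}
Every core with the given history is produced in exactly $\prod_jq_j!$ ways, one for each ordering of
the leaves of each $v_j$. So the result has the law of $S_0$. Given $S_0$, the term $T_n$ is obtained
by choosing uniformly one of the $\binom{n-1}V$ insertions of vacuous abstractions.

A graft made on a term with $s$ nodes has \emph{intensity} $1/s$. These intensities are determined by
the history. Let $\tau_j$ be the total intensity of the steps $j,\dots,1$. Then
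\begin{equation}\label{eq:tau}
\frac{Q_j}{k_0}\le\tau_j\le\frac{Q_j}{k_j},\qquad \tau_j\ge\frac13\log\frac{k_0}{k_j}.
\end{equation}
For the last inequality, note that a graft multiplies the size by $1+2/s$, and that adding the root
multiplies it by at most $1+1/s$, where $1/s$ is the intensity of the preceding graft. Since
$\bar qm=\mu n$, (H3) gives
\begin{equation}\label{eq:taulim}
\tau_j\sim\frac{\bar qj}n\quad(j\sim th),\qquad
\tau_j\to\int_0^y\frac{\mu\,dy'}{1-y'}=-\mu\log(1-y)\quad(j\sim ym).
\end{equation}

\begin{definition}
The \emph{hanging trees} of $S_0$ are its maximal subterms consisting only of nodes created by
grafts. The other nodes form the \emph{frame}. They are the $v_j$, the nodes of the seed, and the
\emph{connectors}, which are applications with one child in the frame and one hanging tree. A
connector has type $\Lt$ if its child in the frame is its function, and type $\Rt$ otherwise.

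The path of connectors directly above a seed node or above some $v_i$ is a \emph{segment}; it may be
empty. The \emph{slots} of a segment are its connectors and the frame node just below it. We write
$\sigma_j$ for the segment directly below $v_j$. In $T_n$, a hanging tree includes the vacuous
abstractions inserted above its nodes.
\end{definition}

A graft at a slot adds one connector to the segment, and a graft at any other node enlarges a
hanging tree. The segment $\sigma_j$ starts with one slot and is exposed to the steps $j,\dots,1$.
The types of the connectors are fair coin tosses, independent of each other and of the nodes chosen
for the grafts.

\begin{lemma}\label{lem:frozen}
W.h.p.\ every segment above a seed node contains a connector of type $\Rt$. On this event $T_n$ is
tame, and the argument of every red pair is the hanging tree of a connector of type $\Lt$.
\end{lemma}

\begin{proof}
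A graft of intensity $1/s$ creates a connector of type $\Rt$ directly above a given seed node with
probability $1/(2s)$. By \eqref{eq:tau}, the probability that this never happens is at most
$e^{-\tau_J/2}=O(n^{-7/48})$. There are at most $n^{6/48}$ seed nodes.

On this event, the left branch below any application that is not a connector of type $\Lt$ is inside
a hanging tree before it can meet a red abstraction. Hanging trees contain no red abstraction.
\end{proof}

\section{The longest reduction}\label{sec:long}

\subsection{The number of pairs}

\begin{prop}\label{prop:pairs}
$M(T_n)/m\to\gamma_p$ in probability.
\end{prop}

\begin{proof}
Inserting a closing bracket into a word raises the number of matched pairs by $0$ or $1$. Since
$V=o(m)$ and the seed has size $o(m)$, it suffices to count the $v_j$ that are paired in $S_0$.

Let $j\sim ym$ and $j'\sim y'm$, with $y\ne y'$ in $(0,1)$. Fix $d$, and follow the $d$ segments above
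$v_j$ and the $d$ segments above $v_{j'}$ during the growth. A graft of intensity $1/s$ adds a slot to
a segment having $i$ slots with probability $i/s$, and it affects at most one segment. All the
intensities involved are $O(1/n)$. If we use accumulated intensity as time, the probability of any
given finite sequence of increments is therefore a Riemann sum for the corresponding probability for
$2d$ independent Yule processes of rate $1$. A Yule process started at $1$ equals $a+1$ at time $\tau$
with probability $e^{-\tau}(1-e^{-\tau})^a$. By \eqref{eq:taulim}, the lengths of the $2d$ segments are
thus asymptotically independent, and those above $v_j$ have the limit law $u(1-u)^a$, $a\ge0$, where
$u=(1-y)^\mu$.

Consequently the word read upwards from $v_j$ converges in law to a sequence of independent letters,
equal to $\lambda$, $\Lt$, $\Rt$ with probabilities $u$, $\frac{1-u}2$, $\frac{1-u}2$. The word read
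from $v_{j'}$ is asymptotically independent of it. The abstraction $v_j$ is paired if and only if, at
some point before the first $\Rt$, the letters $\Lt$ outnumber the letters $\lambda$. In the limit
this is decided after finitely many letters, almost surely. Conditioning on the first letter shows
that the limiting probability is a root of
\[
\pi=\frac{1-u}2+u\pi^2.
\]
The only root in $[0,1]$ is $\pi(u)$.

Recall that $J\sim m$. By dominated convergence, the first two moments of the number of paired $v_j$,
divided by $m$, tend to $\int_0^1\pi((1-y)^\mu)\,dy=\gamma_p$ and to $\gamma_p^2$.
\end{proof}

\subsection{Duplication}
Let $\mathcal G$ be the $\sigma$-field generated by the underlying tree of $T_n$, with the positions of
the $v_j$ and of the seed nodes. It contains all information about $T_n$ except the binders of the
hanging leaves. In particular it determines the pairs, and the event of Lemma~\ref{lem:frozen}. On that
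event, let $\chi(o)$ be the number of chains starting at the leaf $o$.

Let $n_j$ be the number of leaves in the argument of the pair of $v_j$ in $T_n$, with $n_j=0$ if $v_j$
is unpaired. Let $a_j$ be the number of leaves below $v_j$ that are bound by one of $v_1,\dots,v_j$. It
equals the number of hanging leaves below $v_j$ minus $q_{j+1}+\dots+q_J$, so it is
$\mathcal G$-measurable. Put
\[
X=\sum_{j=1}^J\frac{n_jq_j}{a_j}.
\]

\begin{lemma}\label{lem:chains}
On the event of Lemma~\ref{lem:frozen}, every hanging leaf $o$ satisfies
$\Ex[\chi(o)\mid\mathcal G]\le e^X$.
\end{lemma}

\begin{proof}
Consider any assignment of binders to the hanging leaves in which each $v_j$ binds exactly $q_j$
leaves, all below it. The leaves hanging on $\sigma_1,\dots,\sigma_j$ can only be bound by
$v_1,\dots,v_j$. So peeling the core removes $v_1,v_2,\dots$ in turn and ends at the seed; the history
is unchanged. Given $\mathcal G$, all these assignments are therefore equally likely. A uniform one is
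obtained by letting $v_J,v_{J-1},\dots,v_1$ choose in this order: $v_j$ takes a uniform $q_j$-subset of
the $a_j$ hanging leaves below it that are still available.

Along a chain $(o,o_1,\dots,o_r)$, the binders of $o,o_1,\dots,o_{r-1}$ are $v_{j_1},\dots,v_{j_r}$
with $j_1>\dots>j_r$. Given these indices, there are $\prod_in_{j_i}$ choices for $o_1,\dots,o_r$, and
each of them gives a chain with probability at most $\prod_iq_{j_i}/a_{j_i}$. Summing over all sets of
indices gives the bound $\prod_j(1+n_jq_j/a_j)\le e^X$.
\end{proof}

\begin{prop}\label{prop:X}
$X=O_P(1)$.
\end{prop}

\begin{proof}
\emph{A lower bound for $a_j$.} We claim that w.h.p.
\begin{equation}\label{eq:aj}
a_j\ge\tfrac12k_j\bigl(e^{7\tau_j/4}-1\bigr)\qquad\text{for all }n^{1/4}\le j\le J.
\end{equation}
Let $D$ be the current size of the body of $v_j$ during the steps $j,\dots,1$. It starts at $k_j$ and
ends at $k_j+2a_j$. A graft of intensity $1/s$ raises it by $2$ with probability $D/s$. If
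$\tau_j>\frac1{25}$, cut these grafts into consecutive blocks, each of total intensity between
$\frac1{100}$ and $\frac1{25}$. Otherwise take a single block.

In a block of intensity $\theta$ that starts with size $D$, the number of grafts falling in the body
dominates a sum of independent Bernoulli variables with total mean $D\theta$. We have
$D\theta\ge cn^{1/8}$ for a constant $c>0$. This follows from (H1) in the first case, and from
$k_j\tau_j\ge e^{-3/25}j$, a consequence of \eqref{eq:tau}, in the second. By Chernoff's bound and a
union bound, w.h.p.\ every block, for every $j$, multiplies $D$ by at least $1+1.9\,\theta$. This factor
is at least $e^{7\theta/4}$ for $\theta\le\frac1{25}$, which proves \eqref{eq:aj}.

\emph{The size of the arguments.} A connector of $\sigma_i$ can be paired with a red abstraction only if
it belongs to the \emph{final run} of $\sigma_i$, the set of its connectors below all those of type
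$\Rt$. Let $Y_i$ be the number of leaves hanging on the final run. Suppose that at some moment the run
has $r$ connectors and carries $Y$ leaves, so that its hanging trees have $2Y-r$ nodes. A graft raises
$Y$ by $1$ if it falls on one of these nodes, or if it creates a connector of type $\Lt$ at one of the
$r+1$ lowest slots. It resets $Y$ to $0$ if it creates a connector of type $\Rt$ at the lowest slot. No
other graft raises $Y$. The mean increment is thus at most
\[
\frac1s\Bigl(2Y-r+\frac{r+1}2-\frac Y2\Bigr)\le\frac3{2s}\Bigl(Y+\frac13\Bigr),
\]
and consequently
\begin{equation}\label{eq:Yi}
\Ex Y_i\le\tfrac13\bigl(e^{3\tau_i/2}-1\bigr).
\end{equation}

\emph{Partners are close.} Suppose that a connector of $\sigma_i$ is paired with $v_j$. Then $j>i$, and
at least $j-i$ consecutive connectors on the path from $v_1$ to $v_J$ have type $\Lt$. W.h.p.\ there is
no such run of length $2\log_2n$, so $j-i\le2\log_2n$, and $k_j\ge k_i/2$ by (H1). Moreover
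$\sum_{i\le n^{1/4}}\tau_i\to0$, so w.h.p.\ the segments $\sigma_i$ with $i\le n^{1/4}$ are empty.

\emph{Summation.} Since $\tau_j\ge\tau_i$ for $j>i$, these facts give, w.h.p.,
\[
X\le\sum_{n^{1/4}<i<J}\frac{4K\bar q\,Y_i}{k_i\,(e^{7\tau_i/4}-1)} .
\]
By \eqref{eq:Yi} and \eqref{eq:tau}, the mean of the right-hand side is at most a constant times
\[
\sum_{i<J}\frac{\bar q}{k_i}\,e^{-\tau_i/4}\le k_0^{-1/12}\sum_{i<J}\bar q\,k_i^{-11/12}.
\]
By (H2), at most $K2^r/\bar q$ indices $i<J$ have $k_i\le2^r$. Summing over dyadic ranges shows that
the last sum is $O(k_0^{1/12})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
By Lemmas~\ref{lem:eager}, \ref{lem:tame} and~\ref{lem:frozen}, w.h.p.
\[
M(T_n)\le\leag(T_n)\le\lmax(T_n)\le M(T_n)+\Phi(T_n).
\]
In view of Proposition~\ref{prop:pairs}, it remains to show that $\Phi(T_n)=o_P(m)$.

By Lemma~\ref{lem:chains} and Proposition~\ref{prop:X}, there are $O_P(n)$ chains starting at hanging
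leaves. A chain starting at a seed leaf either stops there or continues as one of these. The total
number $Z$ of chains is therefore $O_P(n^{9/8})$.

Now condition on $S_0$ and on the vacuous abstractions inserted above frame nodes. This determines the
red pairs, the weights of the nodes of $S_0$, and $Z$. The vacuous abstractions above frame nodes have
weight $1$. The others are distributed exchangeably over the hanging nodes of $S_0$, of which there are
at least $Q_J\ge n/4$. The weight is constant on each hanging tree, so the hanging nodes of $S_0$ have
total weight at most $2Z$. Hence the conditional mean of $\Phi(T_n)$ is at most
\[
V+\frac{8VZ}n=O_P(zn^{9/8}).
\]
This is $o_P(m)$, because $z\le n^{-2/5+o(1)}$.
\end{proof}

\section{The shortest reduction}\label{sec:short}

Fix $t_0>0$ and let $j^*=\lfloor t_0h\rfloor$. The \emph{top} of the term consists of $v_1,\dots,v_{j^*}$
and of the segments $\sigma_1,\dots,\sigma_{j^*}$ with their hanging trees. We have
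$h=n^{(1+\mu)/2+o(1)}$ and $1/z=n^{\mu+o(1)}=o(h)$. Thus
\[
\eta:=\frac{\bar qh}n=\frac4{zh}\to0,
\]
and $\tau_j=O(\eta)$ for $j\le j^*$, by \eqref{eq:taulim}.

Let $g_j$ be the number of leaves hanging on $\sigma_j$. If $g_j=1$, we call $\sigma_j$ \emph{simple} and
give it the type of its only connector. A segment $\sigma_j$ of the top is \emph{exceptional} if
$g_j\ge2$, or if it is simple and $v_{j+1}$ binds a leaf of the top.

\begin{lemma}\label{lem:top}
Uniformly for $0\le t\le t_0$, the number of simple segments $\sigma_j$ of type $\Lt$ with $j\le th$ is
$(t^2+o_P(1))/z$, and the same holds for type $\Rt$. The exceptional segments carry $o_P(1/z)$ leaves in
total.
\end{lemma}

\begin{proof}
The slots of $\sigma_j$ and the nodes of its hanging trees number $2g_j+1$, and $g_j$ increases exactly
when a graft falls on one of them. Taking products over the grafts of the steps $j,\dots,1$, we get
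\[
\Ex(2g_j+1)=\prod\Bigl(1+\frac2s\Bigr),\qquad\Pb(g_j=0)=\prod\Bigl(1-\frac1s\Bigr).
\]
Hence $\Ex g_j$ and $\Pb(g_j\ge1)$ are both $\tau_j+O(\tau_j^2)$, and
\begin{equation}\label{eq:two}
\Ex[g_j;\,g_j\ge2]\le2\bigl(\Ex g_j-\Pb(g_j\ge1)\bigr)=O(\tau_j^2).
\end{equation}
The events $\{g_j\ge1\}$ are pairwise negatively correlated, because $1-2/s\le(1-1/s)^2$. By
\eqref{eq:taulim} and the monotonicity of $\tau_j$,
\[
\sum_{j\le th}\tau_j\sim\frac{\bar qt^2h^2}{2n}=\frac{2t^2}z,\qquad
\sum_{j\le j^*}\tau_j^2=O(h\eta^2)=o(1/z).
\]
Chebyshev's inequality and the independence of the types give the first assertion for each $t$.
Uniformity follows by monotonicity.

The leaves bound by $v_{j+1}$ are grafted in step $j+1$. Such a leaf ends up in the top only if it is
grafted at a slot or a hanging node of one of $\sigma_{j+1},\dots,\sigma_{j^*}$. At any time the mean
number of these nodes is $O(h)$. So $v_{j+1}$ binds a leaf of the top with probability
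$O(q_{j+1}h/n)=O(\eta)$. Given the steps $J,\dots,j+1$, the event $g_j\ge1$ has probability at most
$\tau_j=O(\eta)$. With \eqref{eq:two}, the mean number of leaves on exceptional segments is
$O(h\eta^2)=o(1/z)$.
\end{proof}

An \emph{eraser} is the connector of a simple segment of type $\Rt$ whose leaf has a vacuous abstraction
directly above it in $T_n$. It is a redex that discards the whole frame below it. Let $\xi$ be the least
$j$ such that $\sigma_j$ contains an eraser.

\begin{lemma}\label{lem:eraser}
For $0\le t\le t_0$ we have $\Pb(\xi>th)\to e^{-t^2}$. W.h.p.\ the trees hanging on exceptional segments
contain no abstraction.
\end{lemma}

\begin{proof}
Given $S_0$ and a set of $r=O(1/z)$ of its nodes, the probability that no vacuous abstraction is inserted
directly above any of them is
\[
\binom{n-1-r}V\Big/\binom{n-1}V=\prod_{i=1}^r\Bigl(1-\frac V{n-i}\Bigr)=e^{-rz}+o(1).
\]
Both assertions now follow from Lemma~\ref{lem:top}.
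\end{proof}

Suppose that $\xi\le j^*$ and that the second event of Lemma~\ref{lem:eraser} holds. Write
\[
T_n=\Gamma[(\lambda x.N)\,P],\qquad T^\circ=\Gamma[N],
\]
where $\Gamma$ is a context and the displayed redex is the eraser of $\sigma_\xi$. Here $x$ does not occur
in $N$, and $N$ is a leaf preceded by zero or more vacuous abstractions. The path from the root to the hole
of $\Gamma$ is called the \emph{stem}.

\begin{lemma}\label{lem:exact}
Under these assumptions, every reduction of $T^\circ$ to normal form has exactly $M(T^\circ)$ steps, and it
duplicates no abstraction and erases no $v_j$ with an argument. Moreover $\lmin(T_n)=M(T^\circ)+1$, and the
leftmost-outermost reduction of $T_n$ has this length.
\end{lemma}

\begin{proof}
Suppose that a tree hanging from the stem contains an abstraction. Its segment $\sigma_j$, $j<\xi$, is not
exceptional, so it is simple. It has type $\Lt$, by the minimality of $\xi$. Its connector lies directly
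above an abstraction that is either vacuous or equal to $v_{j+1}$, and in both cases this abstraction binds
no leaf of $T^\circ$. Thus:
\begin{itemize}
\item[($*$)] Each subterm hanging from the stem is either free of abstractions, or a normal term which is
the argument of a redex whose variable does not occur in $T^\circ$.
\end{itemize}
In particular, the connectors of type $\Rt$ on the stem are not redexes, and all pairs of $T^\circ$ lie on the
stem, prolonged by the abstractions of $N$. A step either discards a hanging subterm or substitutes a term
without abstractions. So it preserves ($*$), removes the contracted pair, and neither creates, copies nor
erases any other pair. This proves the first assertion.

A step of $T_n$ is a step inside $P$, the contraction of the eraser, or a step on the stem. In the last case
the term keeps the form $\Gamma[(\lambda x.N)\,P]$, and $\Gamma[N]$ undergoes the same step. Hence a reduction
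of $T_n$ to normal form consists of a reduction of $T^\circ$ to normal form, one contraction of the eraser, and
possibly some steps inside $P$. The leftmost-outermost reduction makes no step inside $P$, since $P$ lies within
a redex for as long as it exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
By Lemma~\ref{lem:eraser}, which holds for every $t_0$, we have $\xi/h\to\sqrt{\EE}$ in distribution. The event
$\xi\le j^*$ has limiting probability $1-e^{-t_0^2}$, so it suffices to argue on this event.
Lemma~\ref{lem:exact} gives the optimality of the leftmost-outermost reduction.

\emph{The number of steps.} Each simple segment of type $\Lt$ above the eraser provides a redex of $T^\circ$.
Any other pair of $T^\circ$ uses a connector of an exceptional segment. By Lemmas~\ref{lem:top}
and~\ref{lem:exact},
\[
z\,\lmin(T_n)=(\xi/h)^2+o_P(1).
\]

\emph{The normal form.} The abstractions of $T^\circ$ are $v_1,\dots,v_\xi$ and some vacuous abstractions
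inserted above nodes of the top. The latter number $O_P(zh)=o_P(h)$. By Lemma~\ref{lem:exact}, none is
duplicated, and at most $M(T^\circ)=O_P(1/z)$ of the $v_j$ disappear. So $\nf(T_n)$ has $\xi+o_P(h)$
abstractions.

W.h.p.\ $T^\circ$ is tame, and its chains are chains of $T_n$ starting at leaves of the top. These leaves form a
$\mathcal G$-measurable set of size $O_P(1/z)$. By Lemma~\ref{lem:chains} and Proposition~\ref{prop:X}, the term
$T^\circ$ has $O_P(1/z)$ chains. By Lemma~\ref{lem:tame}, $\nf(T_n)=\nf(T^\circ)$ has $O_P(1/z)=o_P(h)$ leaves,
and it has fewer applications than leaves. Therefore
\[
|\nf(T_n)|/h=\xi/h+o_P(1).
\]
The joint convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
For $p=\infty$ we have $1/z_n=2\sqrt m$ and $h_n=4m^{3/4}$. The substitution $t=u^2$ gives
\[
\gamma_\infty=\int_0^1\Bigl(1-\sqrt{1-2u+2u^2}\Bigr)du=\frac12-\frac{\log(1+\sqrt2)}{2\sqrt2}.
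\qedhere
\]
\end{proof}

\begin{coroll}\label{cor:head}
For $2\le p\le\infty$ and $i\ge0$, the probability that the head reduction of $T_n$ stops after exactly $i$
steps tends to $2^{-i-1}$.
\end{coroll}

\begin{proof}
Let $j_1=\lfloor n^{3/5}\rfloor=o(h)$. By \eqref{eq:tau} and (H1), $\sum_{j\le j_1}\tau_j\to\infty$ and
$\sum_{j\le j_1}\tau_j^2\to0$. The proof of Lemma~\ref{lem:top} then shows that w.h.p.\ the nonempty segments
among $\sigma_1,\dots,\sigma_{j_1}$ are all simple, and that their number tends to infinity in probability. Also
$\xi>j_1$ w.h.p. By ($*$), the head reduction contracts exactly the connectors of type $\Lt$ above the first
connector of type $\Rt$. The types are independent fair coin tosses.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

For all closed terms, and for $BCK(p)$-terms with $p\ge2$, we have found the asymptotic lengths of the shortest
and the longest reduction and the size of the normal form. A single exponent $\mu$ governs the density of
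applications along the main branch, the constant $\gamma_p$, and the scales $n^{\mu+o(1)}$ and
$n^{(1+\mu)/2+o(1)}$ of leftmost evaluation. The condition $p\ge2$ enters through the convergence of
$\sum_kz_k^3$, which is also the condition under which the quadratic term is controlled in \cite{Bo26a}.

The following questions are not settled here.
\begin{itemize}
\item If variables have size $0$, as in \cite{DGKRTZ13}, vacuous abstractions are much rarer. We expect
Theorem~\ref{thm:closed}(ii) to persist, but the shortest reduction should then have order $n/\log n$, with a
limit law that is not exponential.
\item We have not determined the fluctuations of $\lmax(T_n)$ around its first-order term.
\item The probability that $T_n$ has no normal form tends to $0$. At what rate? The answer should depend on the
seeds that avoid the event of Lemma~\ref{lem:frozen}.
\end{itemize}

\begin{thebibliography}{99}

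\bibitem{AKST19}
K.~Asada, N.~Kobayashi, R.~Sin'ya and T.~Tsukada,
\emph{Almost every simply typed lambda-term has a long beta-reduction sequence},
Log. Methods Comput. Sci. 15(1) (2019); arXiv:1801.03886.

\bibitem{Ba84}
H.~P.~Barendregt, \emph{The Lambda Calculus: Its Syntax and Semantics}, revised edition, North-Holland, 1984.

\bibitem{BBD19}
M.~Bendkowski, O.~Bodini and S.~Dovgal, \emph{Statistical properties of lambda terms},
Electron. J. Combin. 26(4) (2019), P4.1.

\bibitem{Bo26a}
O.~Bodini, \emph{The asymptotic number of $BCK(p)$-terms}, arXiv:2611.16554, 2026.

\bibitem{Bo26b}
O.~Bodini, \emph{Depth of leaves in closed linear $\lambda$-terms: exact recurrence, limit law and edge window},
arXiv:2611.31323, 2026.

\bibitem{BGGJ13}
O.~Bodini, D.~Gardy, B.~Gittenberger and A.~Jacquot, \emph{Enumeration of generalized $BCI$ lambda-terms},
Electron. J. Combin. 20(4) (2013), P30.

\bibitem{BGSWZ22}
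O.~Bodini, B.~Gittenberger, A.~Singh, M.~Wallner and N.~Zeilberger,
\emph{A lower bound on reduction length for random closed linear $\lambda$-terms},
talk at the conference Algorithmic and Enumerative Combinatorics, July 2022.

\bibitem{DGKRTZ13}
R.~David, K.~Grygiel, J.~Kozik, C.~Raffalli, G.~Theyssier and M.~Zaionc,
\emph{Asymptotically almost all $\lambda$-terms are strongly normalizing},
Log. Methods Comput. Sci. 9(1:02) (2013), 1--30.

\bibitem{KN95}
F.~Kamareddine and R.~Nederpelt, \emph{Refining reduction in the lambda calculus},
J. Funct. Programming 5 (1995), 637--651.

\bibitem{Re94}
L.~Regnier, \emph{Une \'equivalence sur les lambda-termes}, Theoret. Comput. Sci. 126 (1994), 281--292.

\bibitem{Re85}
J.-L.~R\'emy, \emph{Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires et son application \`a leur
g\'en\'eration al\'eatoire}, RAIRO Inform. Th\'eor. 19 (1985), 179--195.

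\end{thebibliography}

\end{document}
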